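# Inherent Ambiguity for Boundedly-Ambiguous Vector Addition Systems is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the question whether the language of a Vector Addition System with States (VASS) with an upward-closed acceptance condition is recognised by some unambiguous VASS. For arbitrary VASS this question is undecidable, already in dimension one. We show that it is decidable when the input is $k$-ambiguous for some $k$, and that an equivalent unambiguous VASS can be computed whenever one exists. No bound is assumed on its dimension or size. We also show that the problem is Ackermann-hard for $2$-ambiguous VASS. The proof applies the regular lookahead of Czerwiński and Hofman both to the given VASS and to the unknown one.

## 1. Introduction

Vector Addition Systems with States (VASS) are finite automata with nonnegative counters that cannot be tested for zero. They are essentially the same model as Petri nets. Their reachability problem is decidable [14] and Ackermann-hard [5, 13]. Questions that compare languages are harder: equivalence is undecidable already for one-dimensional VASS accepting by states [8].

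Bounding the number of accepting runs changes the picture. A VASS is *$k$-ambiguous* if no word has more than $k$ accepting runs. Universality is ExpSpace-complete for unambiguous VASS [3]. Czerwiński and Hofman [4] proved that inclusion and equivalence are decidable for $k$-ambiguous VASS. Their key idea is that the bound on ambiguity can be moved from the VASS to its finite control, after which a regular lookahead resolves the nondeterminism.

This raises the question of which languages can be recognised with little ambiguity. Czerwiński and Orlikowski [6] showed that it is undecidable whether a given one-dimensional VASS is equivalent to a deterministic, an unambiguous or a $k$-ambiguous one; see also [1] for determinisation. For boundedly-ambiguous input they proved that regularity is decidable.

As far as we know, it has been open whether one can decide that a boundedly-ambiguous VASS is equivalent to an unambiguous one, even for a union of two deterministic VASS. Other models point in both directions. Inherent ambiguity is undecidable for context-free grammars [7]. It is decidable for finitely ambiguous max-plus automata [10] and for weighted automata over fields [2].

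**Our contribution.** We settle this problem. We start with a lower bound.

**Theorem 1.1.** *It is Ackermann-hard to decide whether a $2$-ambiguous VASS is equivalent to an unambiguous VASS.*

The main technical result says that inherent ambiguity always has a finite reason.

**Theorem 1.2.** *For every boundedly-ambiguous VASS $V$ there is a set of finite objects, called witnesses, which is nonempty if and only if $V$ is not equivalent to any unambiguous VASS. Given $V$ and an object, one can decide whether the object is a witness.*

Equivalence with a given unambiguous VASS can be tested by [4], so we obtain the following.

**Theorem 1.3.** *There is an algorithm that decides whether a given boundedly-ambiguous VASS is equivalent to an unambiguous VASS, and constructs one if it is.*

Two examples show what the algorithm has to distinguish.

- The language of words $\mathtt a^i\mathtt b^j\mathtt c^l\mathtt d^m$ with $i>j$, or with $i=j$ and $l\ge m$, is a union of two deterministic VASS languages. It is inherently ambiguous (see Section 3.2).
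- Consider words $\mathtt a^i\mathtt b^jv$ with $v\in\{\mathtt c,\mathtt d\}^*$. Let $x=i-j$, and let $z$ be the least value of $\#\mathtt c-\#\mathtt d$ on a prefix of $v$. The union of the conditions "$x\ge1$, $z\ge-1$" and "$x\ge0$, $z\ge0$" equals "$x\ge0$, $z\ge-1$, $x+z\ge0$". It is unambiguous, and the VASS that shows this uses a new counter, for $x+z$.

We use the idea of [4] twice. For the given VASS, it replaces the runs by finitely many deterministic *threads*. For the unknown VASS, it shows that each counter is a sum of weights determined by a regular lookahead and lookbehind. We call such a sum a *meter*. A VASS language then turns out to be unambiguous exactly when finitely many meters determine which prefixes and suffixes can be exchanged. It remains to quantify over all meters. We do so by cutting a long counterexample into *regions* that no lookahead can subdivide, on which the relevant meters are linear.

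The decomposition and pumping of runs follow the reachability algorithms of Mayr, Kosaraju and Lambert [14, 11, 12]. Pumping two words along one common decomposition, so that a finite automaton cannot tell them apart, is an idea of Keskin and Meyer [9].

**Organisation of the paper.** Section 2 fixes the notions. Section 3 describes unambiguous languages by meters and proves Theorem 1.1. Section 4 defines witnesses and proves Theorems 1.2 and 1.3. Section 5 lists what remains open.

## 2. Preliminaries

**Basic notions.** We write $[i,j]=\{i,\dots,j\}$ and compare vectors coordinatewise. The *positions* of a word $w$ are the numbers $t\in[0,|w|]$, seen as gaps between letters.

A *graph* is a finite directed multigraph whose edges carry a letter and an integer vector, the *effect*. The coordinates of effects are called *counters*. The *Parikh vector* $\Psi(\rho)$ of a path counts its edges. A *cycle* is any closed path, possibly empty.

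A *flow* from $y$ to $z$ is an integer vector on edges, possibly with negative entries, that satisfies the balance equations of a path from $y$ to $z$. A *circulation* is a rational vector on edges that is balanced at every vertex. Effects extend linearly to such vectors. A vector is *positive* if all its entries are. A strongly connected graph has a positive circulation, and each of its positive flows is the Parikh vector of a path.

A counter is *rigid* in a graph if every cycle has effect zero on it. A graph is *over* $G$ if it comes with a map to $G$ that preserves incidence, letters and effects.

**Vector Addition Systems with States.** We use the model of [4]. A VASS is a graph, whose vertices are called states, with an initial configuration and an upward-closed set of final configurations. A run is a path from the initial configuration along which all counters stay nonnegative. It is accepting if it ends in a final configuration.

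A VASS is *boundedly-ambiguous* if it is $k$-ambiguous for some $k$. A language is *unambiguous* if some $1$-ambiguous VASS recognises it. Adding or removing the empty word $\varepsilon$ does not affect this property.

The *control automaton* of a VASS is obtained by ignoring the counters. Its accepting states are those that occur in final configurations. We count its paths as sequences of edges, which can be enforced by storing the last edge in the state.

**Theorem 2.1** (Czerwiński and Hofman [4]).

1. *It is decidable whether a VASS is $k$-ambiguous, and whether two $k$-ambiguous VASS are equivalent.*
2. *For a $k$-ambiguous VASS one can compute an equivalent VASS whose control automaton is $k$-ambiguous.*
3. *For every VASS there is a number $B$ with the following property. If the control automaton has an accepting path along which each counter reaches a value at least $B$ without having been negative before, then the VASS has an accepting run.*

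Item 3 is a special case of the threshold lemma in Section 5 of [4], which rests on Rackoff's bound [15].

**Contexts and meters.** Let $h\colon\Sigma^*\to M$ be a morphism onto a finite monoid. We call $h(w)$ the *type* of $w$. The *context* of a position, or of an occurrence of a letter, is the pair of types of the words to its left and to its right.

The *context graph* of $h$ has vertices $M\times M$ and edges
$$(\alpha,\,h(a)\alpha')\xrightarrow{\ a\ }(\alpha h(a),\,\alpha').$$
A path is *complete* if it leads from a vertex $(1,\alpha)$ to a vertex $(\alpha',1)$. Every word labels exactly one complete path, which lists the contexts of its positions.

An *$h$-meter* $\gamma$ assigns an integer weight to each edge of the context graph. We write $\gamma(w,t)$ for the total weight of the first $t$ edges of the complete path of $w$. A *meter* is an $h$-meter for some $h$. It is *safe* for $L$ if $\gamma(w,t)$ is bounded from below over all $w\in L$ and all positions $t$.

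Every property of a position or a letter that is definable in monadic second-order logic (MSO) is determined by the context, for a computable morphism $h$ [16]. Hence any MSO-definable assignment of finitely many weights to letters is a meter.

## 3. Unambiguous VASS

### 3.1. Exchange and domination

The first lemma is a necessary condition for unambiguity.

**Lemma 3.1.** *If $L$ is unambiguous, then there are a morphism $h$ and a finite set $\Gamma$ of $h$-meters safe for $L$ with the following property. If*

- *$ps_2\in L$ and $p's\in L$,*
- *$h(p)=h(p')$ and $h(s)=h(s_2)$, and*
- *$\gamma(ps,|p|)\ge\gamma(p's,|p'|)$ for all $\gamma\in\Gamma$,*

*then $ps\in L$.*

*Proof.* By Theorem 2.1(2), $L$ is recognised by a VASS with an unambiguous control automaton. Let $h$ map a word to the relation it induces on states. If a word has an accepting path in the control automaton, then the edge used on a letter is determined by that letter and its context. So the effects on each counter define an $h$-meter, which is safe for $L$. Let $\Gamma$ consist of these meters.

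The accepting runs on $ps_2$ and $p's$ are in the same state after $p$ and after $p'$. The third assumption says that the counters after $p$ are at least those after $p'$. So the first run on $p$ can be continued by the second run on $s$, and the result is accepting. ∎

For the converse, let $\varepsilon\in L$ and let $\Gamma$ be a finite set of $h$-meters safe for $L$. A position $t$ of a word $b$ is *dominated* if some $w\in L$ has a position $t'$ with the same context such that $\gamma(w,t')\le\gamma(b,t)$ for all $\gamma\in\Gamma$.

**Lemma 3.2.** *The set of words all of whose positions are dominated contains $L$ and is unambiguous.*

*Proof.* The inclusion is clear. Domination is an upward-closed condition on the meters. The idea is that such a condition becomes a conjunction of linear inequalities once residues are known.

Let $\Gamma=\{\gamma_1,\dots,\gamma_d\}$, and let $C\ge0$ be such that these meters are at least $-C$ on $L$. For a context $\kappa$, let $U_\kappa\subseteq\mathbb Z^d$ be the upward closure of the vectors of meter values at positions with context $\kappa$ in words of $L$. By Dickson's lemma there is $B>0$ exceeding all entries of all minimal elements of these sets.

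For $v\in\mathbb Z^d$, let $\bar v\in[-C,B-1]^d$ be congruent to $v$ modulo $B+C$. For $J\subseteq[1,d]$, put $\delta_J=0$ if the vector equal to $\bar v$ on $J$ and to $B$ elsewhere lies in $U_\kappa$, and put $\delta_J=1$ otherwise. We claim that
$$v\in U_\kappa\iff \sum_{i\in J}v[i]\ \ge\ \sum_{i\in J}\bar v[i]+\delta_J\quad\text{for all }J\subseteq[1,d].$$

If $v\in U_\kappa$, then $v\ge\bar v$. If moreover the two sums are equal, then $v=\bar v$ on $J$. Capping the entries of $v$ at $B$ preserves membership in $U_\kappa$, so $\delta_J=0$.

Conversely, assume the inequalities. The singletons give $v\ge\bar v$. For $J=\{i\mid v[i]<B\}$ the two sums are equal, so $\delta_J=0$. Thus $v$ is above an element of $U_\kappa$.

Now take a VASS that follows the complete path of its input and stores $\bar v$ in its state. It has one counter for each $J$, holding the left side of the inequality minus the right side. A fresh initial state, which also accepts $\varepsilon$, guesses the first vertex among those for which position $0$ is dominated. Since complete paths are unique, this VASS is unambiguous. ∎

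### 3.2. Lower bound

*Proof of Theorem 1.1.* We reduce from the question whether a VASS reaches a configuration $q(0)$, which is Ackermann-hard [5, 13]. Use its edges as letters. Let $L$ consist of the words $\rho\,\#\,\mathtt a^i\mathtt b^j\mathtt c^l\mathtt d^m$ such that $\rho$ is a run to some $q(v)$, we have $i\ge j$, and at least one of the following holds:

1. $v\neq0$ or $i>j$;
2. $l\ge m$.

Each alternative is recognised by a deterministic VASS, so $L$ has a $2$-ambiguous VASS of polynomial size. If $q(0)$ is unreachable, then the first alternative alone gives $L$, and $L$ is unambiguous.

Suppose that $\rho$ reaches $q(0)$ and that $L$ is unambiguous. Take $h,\Gamma$ from Lemma 3.1, and $N\ge1$ such that all $N$-th powers of types are idempotent. The words $\rho\#\mathtt a^{2N}\mathtt b^N\mathtt c^N\mathtt d^{tN}$ are in $L$ for all $t$. By safety, an inner block $\mathtt d^N$ of these words has nonnegative weight for every $\gamma\in\Gamma$. Hence Lemma 3.1 applies to
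$$p'=\rho\#\mathtt a^N\mathtt b^N\mathtt c^{3N}\mathtt d^N,\qquad p=p'\mathtt d^N,\qquad s=\mathtt d^{2N},\qquad s_2=\mathtt d^N.$$
It gives $ps\in L$, which is false. ∎

## 4. Boundedly-ambiguous VASS

Fix a boundedly-ambiguous VASS $V$ and let $L=L(V)\cup\{\varepsilon\}$.

**Threads.** We first replace the runs of $V$ by a bounded number of deterministic computations.

**Lemma 4.1.** *One can compute numbers $k,d$, a morphism $h_0$, and effects in $\mathbb Z^{k\times d}$ on the edges of its context graph $G_0$, with the following property. Call the $\theta$-th group of $d$ counters thread $\theta$, and start all counters at $0$. Then $w\in L$ if and only if some thread stays nonnegative along the complete path of $w$.*

*Proof.* By Theorem 2.1(1,2) we may assume that the control automaton is boundedly ambiguous, with a known bound. Add the initial vector to the first edge of a run. Let the last edge guess a minimal final configuration and subtract it. The resulting VASS recognises $L\setminus\{\varepsilon\}$, starts from zero and accepts by states. Its control automaton is $k$-ambiguous for a computable $k\ge1$.

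Order the accepting paths of this automaton on $w$ lexicographically. Thread $\theta$ copies the effects of the $\theta$-th path. If that path does not exist, the thread subtracts $1$ on the first letter. These effects are MSO-definable. ∎

**Schemes.** A *piece* is a triple $P=(G,y,z)$, where $G$ is a graph over $G_0$ and $y,z$ are vertices of $G$. It is a *step* if $G$ is a single edge from $y$ to $z\ne y$. It is a *component* if $G$ is strongly connected and has an edge. In a piece, the effect of a flow on a rigid counter depends only on the endpoints of the flow.

A *scheme* is a sequence of steps and components $P_i=(G_i,y_i,z_i)$, for $i\in[1,m]$. We require that paths from $y_i$ to $z_i$, one for each $i$, always concatenate to a complete path of $G_0$. The labels of these concatenations *follow* the scheme. *Cut* $i\in[0,m]$ is the boundary after the first $i$ pieces. A scheme carries two further kinds of data.

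- Each component $P_i$ has a designated cycle $\mu_i$ at $y_i$ and a designated cycle $\nu_i$ at $z_i$.
- The components are covered by disjoint intervals of pieces, called *regions*. A region $R$ begins with a component, its *head*, and ends with a component, its *tail*; these may coincide. Both have the same graph $G_R$. The other pieces of $R$ are graphs over $G_R$, compatibly with the maps to $G_0$. Inside $R$, the vertices $z_i$ and $y_{i+1}$ lie over the same vertex of $G_R$.

Let $g=(g_i)$ be a tuple of vectors on the edges of the pieces. The *value in $g$* of a counter at cut $i$ is the effect of $g_1+\dots+g_i$ on it.

**Profiles.** A *profile* of a thread over an interval of cuts gives a vector $x_i\in(\mathbb N\cup\{\omega\})^d$ for each cut $i$ of the interval. The following must hold for each piece $P_i$ between two of these cuts and each counter $c$ of the thread.

- **(R)** If $c$ is rigid in $P_i$, then $x_{i-1}[c]$ and $x_i[c]$ are both $\omega$ or both finite. In the finite case, every path from $y_i$ started with $x_{i-1}[c]$ keeps $c$ nonnegative, and it ends with $x_i[c]$ if it ends in $z_i$.
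- **(U)** If $c$ is not rigid and $x_{i-1}[c]$ is finite, then $\mu_i$ started with this value keeps $c$ nonnegative and increases it.
- **(D)** If $c$ is not rigid and $x_i[c]$ is finite, then $\nu_i$ ending with this value keeps $c$ nonnegative and decreases it.

The profile is *open* if $x_i[c]=\omega$ whenever $c$ is not rigid in $P_i$. A counter is *loose* in $P_i$ unless it is rigid in $P_i$ and $x_{i-1}[c]$ is finite.

**Witnesses.** Fix a component $P_j$, and let $\mathcal R$ be the set of regions that begin at or before it. For a tuple $g=(g_i)_{i\le j}$ put $\pi(g)=(\pi_R(g))_{R\in\mathcal R}$. Here $\pi_R(g)$ is the sum of the images in $G_R$ of those $g_i$ that belong to $R$.

For a thread $\theta$, let $K_\theta$ be the set of tuples $(g_R)_{R\in\mathcal R}$ of nonnegative circulations on the graphs $G_R$ such that, for every $R\in\mathcal R$, the sum $\sum_{R'\le R}g_{R'}$ has a nonnegative effect on $\theta$. This is a rational polyhedral cone.

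A witness describes words that violate Lemma 3.1 for every choice of meters. Thread $X$ will accept $ps_2$, thread $Y$ will accept $p's$, and all threads will reject $ps$. The prefixes $p$ and $p'$ end inside $P_j$.

**Definition 4.2.** A *witness* consists of a scheme, a component $P_j$, threads $X$ and $Y$, a set of threads $\Theta$, and data as follows.

- **(W1)** A profile $x$ of $X$ and a profile $x'$ of $Y$ over the cuts $[0,j]$, with $x_0=x'_0=0$.
- **(W2)** Open profiles:
  - of each $\theta\in\Theta$ over $[0,m]$, starting from $0$;
  - of $Y$ over $[j,m]$, starting from $x'_j$;
  - of $X$ over $[j,m]$, starting from $x_j$ with $\omega$ put on the counters that are not rigid in $P_j$.
- **(W3)** Flows $f_i$ from $y_i$ to $z_i$, for $i\le m$. The values in $f$ of $X$ and of $Y$ agree with the finite entries of $x$ and of $x'$, respectively.
- **(W4)** Tuples $r,r'$ of positive integer circulations on the components $P_i$ with $i\le j$, extended by zero on steps. The values of $X$ in $r$ are zero where $x$ is finite and positive where $x$ is $\omega$. The same holds for $Y$, $r'$ and $x'$.
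- **(W5)** For every thread, a counter $c$ of that thread and a cut $i$. The value of $c$ in $f$ at cut $i$ is negative. Its value in $r$ at cut $\min(i,j)$ is zero. It is rigid in $P_{j+1},\dots,P_i$.
- **(W6)** The vector $\pi(r)-\pi(r')$ lies in the cone $K=\sum_{\theta\in\Theta}K_\theta$.

All these conditions are decidable, the last one by linear programming. Theorem 1.2 therefore follows from two lemmas, which are proved in Sections 4.1 and 4.2.

**Lemma 4.3.** *If there is a witness, then $L$ is not unambiguous.*

**Lemma 4.4.** *If $L$ is not unambiguous, then there is a witness.*

*Proof of Theorem 1.3.* Run two searches in parallel. The first looks for a witness. The second enumerates VASS and uses Theorem 2.1(1) to test whether they are unambiguous and equivalent to $V$. By Theorem 1.2 exactly one of them succeeds. ∎

### 4.1. Proof of Lemma 4.3

Suppose that there is a witness and that $L$ is unambiguous. Take $h$ and $\Gamma$ from Lemma 3.1, and $N\ge1$ such that all $N$-th powers of types are idempotent.

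We build words that differ only by cycles which $h$ does not notice. A meter whose weights on these cycles depend only on Parikh vectors is handled by (W6). Every other meter can be made arbitrarily large on $p$.

**Standard words.** For a component $P_i$, the types of the cycles at $y_i$ form a finite monoid. Choose a cycle $e_i$ at $y_i$ whose type is an idempotent in the minimal ideal of this monoid. Call a cycle at $y_i$ *neutral* if it has the type of $e_i$.

The types of the cycles that begin and end with $e_i$ form a group with identity $h(e_i)$. So the $N$-th power of every such cycle is neutral. Using $(e_i\sigma e_i)^N$ for a suitable cycle $\sigma$ gives the following.

> **(∗)** If $g$ is an integer circulation on $G_i$ and $g-2\Psi(e_i)$ is positive, then $Ng$ is the Parikh vector of a neutral cycle.

Choose a path $\tau_i$ from $y_i$ to $z_i$ such that $\Psi(\tau_i)-f_i$ is $N$ times an integer circulation. If $P_i$ is the tail of a region with a different head $P_{i_0}$, we also require that $\tau_i$ contains $e_{i_0}$. Both requirements can be met by strong connectivity.

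A *standard path* in $P_i$ has the form
$$\mu_i^{a}\;e_i^N\;\sigma\;e_i^N\;\tau_i\;\nu_i^{a'},$$
where $a,a'$ are positive multiples of $N$ and $\sigma$ is neutral or empty. We call the place of $\sigma$ the *slot*. For $a=a'=N$ and empty $\sigma$, the Parikh vector is $f_i+No_i$ for some integer circulation $o_i$.

A *standard word* follows the scheme using standard paths in all components. All standard paths in $P_i$ have the same type, and the context of the slot of $P_i$ is the same in all standard words. So for $\gamma\in\Gamma$ the weight $\varphi^\gamma_i(\sigma)$ of a neutral cycle placed in this slot is well defined. It is additive under concatenation. Changing the content of a slot does not change the weights of the letters outside it. For a tuple $\sigma=(\sigma_i)$ we write $\varphi^\gamma(\sigma)=\sum_i\varphi_i^\gamma(\sigma_i)$.

**Claim 4.5.** *Consider an open profile of a thread over $[i,m]$ and a number $B$. There are standard paths through $P_{i+1},\dots,P_m$ with empty slots, and a number $B'$, with the following property. If the thread starts with the finite entries of $x_i$, and with at least $B'$ on the other counters, then it stays nonnegative, and at every slot its loose counters are at least $B$.*

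*Proof.* Proceed from the last piece to the first. The counters that are not loose are covered by (R). By (U), a large exponent of $\mu_l$ lifts the finite counters that are not rigid in $P_l$ above whatever the rest of the word needs. The counters marked $\omega$ at cut $l-1$ are then required to be large enough on entry. ∎

Let $s_X$ and $s_Y$ be the words given by Claim 4.5 for the open profiles of $X$ and $Y$ in (W2).

**The prefixes.** Choose $q$ larger than the absolute effect of every factor of every $\mu_i$ and $\nu_i$. Choose it also so large that (∗) gives, for each component $P_i$ with $i\le j$, neutral cycles with
$$\Psi(D_i)=N\big(qr_i-\Psi(\mu_i)-\Psi(\nu_i)\big),\qquad \Psi(E_i)=N(qr_i-o_i),$$
and likewise neutral cycles $D'_i,E'_i$ with $r'$ in place of $r$.

Call a tuple $H=(H_i)_{i\le j}$ of neutral cycles *admissible* if $\Psi(H)=ar$ for some integer $a>0$. Given such an $H$, let $p(n,t)$ follow the scheme using standard paths with exponents $N(n+1)$ and slot contents $D_i^nE_iH_i^t$. It stops at the end of the slot content of $P_j$. Define $p'(n)$ in the same way with slot contents $(D'_i)^nE'_i$. Put
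$$s(n)=e_j^N\,\tau_j\,\nu_j^{N(n+1)}\,s_Y,\qquad s_2=e_j^N\,\tau_j\,\nu_j^{N}\,s_X .$$

**Claim 4.6.** *For every admissible $H$, all sufficiently large $n$ and all $t\ge0$,*
$$p(n,t)\,s_2\in L,\qquad p'(n)\,s(n)\in L,\qquad p(n,t)\,s(n)\notin L.$$

*Proof.* The argument is Lambert's iteration [12]. The constants in $O(1)$ do not depend on $n$ or $t$.

Up to cut $j$, the word $p(n,t)s(n)$ has Parikh vector $f+(Nq(n+1)+at)\,r$. By (W3) and (W4), the values of $X$ at the cuts equal the finite entries of $x$, and are at least $Nq(n+1)-O(1)$ where $x$ is $\omega$. This settles the steps, and (R) settles the counters that are not loose.

Let $c$ be a loose counter of $X$ in a component $P_i$ with $i\le j$. Let $\varrho_{i-1},\varrho_i\ge0$ be its values in $r$ at cuts $i-1$ and $i$. Writing $\mathrm{eff}$ for the effect on $c$, put
$$a_{\rm in}=q\varrho_{i-1}+\mathrm{eff}(\mu_i),\qquad a_{\rm out}=q\varrho_i-\mathrm{eff}(\nu_i).$$
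Both numbers are at least $1$. At a finite entry this follows from (U) or (D), and at an $\omega$ entry from the choice of $q$. For the same reasons, $c$ stays nonnegative during the powers of $\mu_i$ and $\nu_i$ once $n$ is large.

After the power of $\mu_i$, the value of $c$ is $Nna_{\rm in}+at\varrho_{i-1}+O(1)$. The cycle $D_i$ has effect $N(a_{\rm out}-a_{\rm in})$, and $H_i$ has effect $a(\varrho_i-\varrho_{i-1})$. So, up to $O(1)$, the first summand moves linearly to $Nna_{\rm out}$, and then the second moves linearly to $at\varrho_i$. Hence $c\ge n-O(1)$ everywhere between the two powers.

Thus $X$ is nonnegative along $p(n,t)$, and its loose counters are at least $n-O(1)$ at the end. The fixed word $e_j^N\tau_j\nu_j^N$ then leads to values from which $X$ can read $s_X$. This proves the first statement.

The same computation applies to $Y$ and $r'$. At cut $j$ of $p'(n)s(n)$, the values of $Y$ equal the finite entries of $x'_j$ and are large elsewhere. So $Y$ can read $s_Y$, which proves the second statement.

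Finally, take $c$ and $i$ from (W5) for any thread. The value of $c$ at cut $\min(i,j)$ of $p(n,t)s(n)$ is its value in $f$. By rigidity the same is true at cut $i$, where this value is negative. So every thread rejects. ∎

At the end of $p(n,t)$ in the word $p(n,t)s_2\in L$, the meter $\gamma$ has the value $t\varphi^\gamma(H)$ plus a term independent of $t$. Safety gives
$$\varphi^\gamma(H)\ge0\quad\text{for every admissible }H\text{ and every }\gamma\in\Gamma.\tag{1}$$

**Linear meters.** Call $\gamma$ *linear* if, for the head $P_i$ of each region in $\mathcal R$, the weight $\varphi_i^\gamma(\sigma)$ depends only on $\Psi(\sigma)$.

**Claim 4.7.** *If $\gamma$ is linear, then there is a linear function $\lambda$, nonnegative on $K$, such that $\varphi^\gamma(\sigma)=\lambda(\pi(\Psi(\sigma)))$ for all tuples $\sigma=(\sigma_i)_{i\le j}$ of neutral cycles.*

*Proof.* We omit the superscript $\gamma$. Let $R\in\mathcal R$ have head $P_{i_0}$. The function $\varphi_{i_0}$ is additive and factors through $\Psi$. By (∗), the Parikh vectors of neutral cycles span the circulations of $G_R$. So $\varphi_{i_0}=\lambda_R\circ\Psi$ for a linear function $\lambda_R$. Let $\lambda$ be the sum of the functions $\lambda_R$.

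*The other components of $R$.* Let $P_i$ be one of them, and fix a standard word with empty slots. Let $u$ be its path from the slot of the head to the slot of $P_i$. Let $v$ continue from there to the end of the copy of $e_{i_0}$ in the tail. In $G_R$, the path $uv$ is a cycle that begins and ends with $e_{i_0}$. For a neutral cycle $\sigma$ of $P_i$, both
$$\sigma_0=(uv)^N\qquad\text{and}\qquad\sigma_1=u\sigma v\,(uv)^{N-1}$$
are therefore neutral cycles of the head.

Put $\sigma_1$ into the slot of the head. To the left of $\sigma$ stands the same word as to the left of the slot of $P_i$. To its right, $v$ has been replaced by $v(uv)^N$, which has the same type because $v$ ends with $e_{i_0}$. So $\sigma$ has the context of the slot of $P_i$. All other letters of $\sigma_1$ have the same contexts as in $\sigma_0$. Hence
$$\varphi_i(\sigma)=\varphi_{i_0}(\sigma_1)-\varphi_{i_0}(\sigma_0)=\lambda_R(\pi_R(\Psi(\sigma))).$$

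*Nonnegativity.* Let $\theta\in\Theta$, and let $(\sigma_R)_{R\in\mathcal R}$ be neutral cycles of the heads whose Parikh vectors form an element $g$ of $K_\theta$. Apply Claim 4.5 to $\theta$, with $B$ larger than any decrease of a counter within these cycles. Insert $\sigma_R^t$ into the slot of each head. All partial sums of effects on $\theta$ are nonnegative, so $\theta$ accepts the resulting word for every $t$. Safety gives $\lambda(g)\ge0$.

By (∗), every positive element of $K_\theta$ has a multiple of this form. It remains to find one positive element, because every element of $K_\theta$ is then a limit of positive ones.

Take a positive circulation on each $G_R$ and add a multiple of $\Psi(\mu_{i_0})$, where $P_{i_0}$ is the head of $R$. Choose these multiples from the last region to the first, each much larger than the later ones. Consider a counter of $\theta$, and the first region $R$ such that it is not rigid in $G_R$. The earlier circulations have effect zero on it. It is finite in the open profile on entry to $R$, so by (U) the cycle $\mu_{i_0}$ increases it. Hence the chosen tuple lies in $K_\theta$. ∎

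**End of the proof.** For each $\gamma\in\Gamma$ that is not linear, choose neutral cycles $\sigma_\gamma,\sigma'_\gamma$ of some head $P_i$ with the same Parikh vector and with $\varphi_i^\gamma(\sigma_\gamma)>\varphi_i^\gamma(\sigma'_\gamma)$.

By (∗) there is an admissible $H$ whose entries are concatenations of neutral cycles, among which all the $\sigma_\gamma$ occur. Replacing one occurrence of $\sigma_\gamma$ by $\sigma'_\gamma$ gives another admissible tuple, to which (1) applies. So $\varphi^\gamma(H)>0$ for every $\gamma$ that is not linear.

Fix $n$ as in Claim 4.6, and write $p=p(n,t)$, $p'=p'(n)$ and $s=s(n)$. Then $h(p)=h(p')$ and $h(s)=h(s_2)$. The words $ps$ and $p's$ differ only in their slots, so
$$\gamma(ps,|p|)-\gamma(p's,|p'|)=\varphi^\gamma(D^nE)-\varphi^\gamma((D')^nE')+t\,\varphi^\gamma(H).$$

If $\gamma$ is linear, the right side equals
$$Nq(n+1)\,\lambda\big(\pi(r)-\pi(r')\big)+t\,\varphi^\gamma(H),$$
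which is nonnegative by (W6), Claim 4.7 and (1). If $\gamma$ is not linear, the right side is nonnegative for large $t$.

So for large $t$, Lemma 3.1 gives $ps\in L$. This contradicts Claim 4.6. ∎

### 4.2. Proof of Lemma 4.4

Assume that $L$ is not unambiguous. We take rejected words that defeat more and more meters, and read a witness off their common shape.

There are countably many morphisms and meters. Choose morphisms $h_n$ and finite sets $\Gamma_n$ of $h_n$-meters safe for $L$ with two properties. Every morphism is refined by almost all $h_n$, and every safe meter belongs to almost all $\Gamma_n$.

By Lemma 3.2 there are words $b_n\notin L$ all of whose positions are dominated with respect to $h_n$ and $\Gamma_n$. We identify words with their complete paths. We pass to subsequences freely, so any quantity with finitely many possible values may be assumed independent of $n$.

For every counter that becomes negative in $b_n$, *mark* the first position where it is negative and the position just before.

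**The scheme.** The *spread* of a counter on a path is the difference between the largest and the smallest effect of a prefix. A sequence of paths in a graph $G$ *fills* $G$ if

- $G$ has an edge, and the number of occurrences of each edge tends to infinity, and
- the spread of each counter that is not rigid in $G$ tends to infinity.

We always delete isolated vertices, so a filled graph is strongly connected. In all the graphs below, a path is determined by its first vertex and its image in $G_0$.

**Claim 4.8.** *Let $u_n$ be factors of $b_n$ that lift to paths in such a graph $G$. Along a subsequence, $u_n$ can be cut into a fixed sequence of single edges and blocks. Each block lifts to a graph $G'$ over $G$, and both its part before the first inner mark and its part after the last inner mark fill $G'$. If there is no inner mark, the whole block fills $G'$. Each cutting position is defined from the endpoints of $u_n$ by a fixed MSO formula that does not refer to the marks.*

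*Proof.* We use lexicographic induction on the number of non-rigid counters of $G$, the number of edges of $G$, and the number of marks strictly inside $u_n$. Empty paths are dropped.

Suppose that the part of $u_n$ before its first inner mark does not fill $G$. Along a subsequence there is a bound $B$ such that, on this part, some edge occurs at most $B$ times or some non-rigid counter has spread at most $B$. Let $v_n$ be the longest prefix of $u_n$ with that property.

In the first case, cut $v_n$ at the occurrences of the edge. What remains are paths in $G$ without that edge. In the second case, lift $v_n$ to the product of $G$ with $[-B,B]$ that records the effect on the counter. This counter becomes rigid, and rigid counters stay rigid. In both cases the induction hypothesis applies to the resulting paths.

It also applies to the rest of $u_n$, which is empty or has fewer inner marks. All new positions are MSO-definable. The part after the last inner mark is treated symmetrically, with the longest suffix. If both parts fill $G$, then $u_n$ is a block. ∎

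Apply Claim 4.8 to $b_n$ in $G_0$. The single edges become steps. Each block becomes a region $R$, with $G_R=G'$. Its parts before the first and after the last inner mark become the head and the tail. If there is no inner mark, the region is a single component.

To each stretch between consecutive inner marks, apply Claim 4.8 again, in the graph $G_R$. This cuts the stretch into steps and components over $G_R$.

We obtain a scheme $P_1,\dots,P_m$, whose cycles $\mu_i,\nu_i$ will be chosen later, and factorisations $b_n=u_{n,1}\cdots u_{n,m}$. They have three properties.

- For each component $P_i$, the paths $u_{n,i}$ fill $G_i$.
- Each counter that becomes negative first does so at the end of a step.
- The regions, and the steps outside them, are delimited by MSO-definable positions.

We may also assume that the value of each counter at each cut of $b_n$ is constant or tends to $\pm\infty$.

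**The component $P_j$ and the thread $X$.** Every thread has a counter that becomes negative in $b_n$. For such a counter $c$, let $\ell(c)$ be the index of the last piece before its first negative value in which $c$ is not rigid. Put $\ell(c)=0$ if there is no such piece. For each thread take the least $\ell(c)$ over these counters. Let $j$ be the largest of the resulting numbers, and let $X$ be a thread that attains it.

If $j=0$, then every word that follows the scheme is rejected by all threads. These words form a regular language containing $b_n$. This is impossible for large $n$, since position $0$ of $b_n$ is dominated and so $L$ contains a word of the same $h_n$-type. Hence $P_j$ is a component.

Thread $X$ is nonnegative in $b_n$ up to cut $j$. For $i\le j$, let $x_i$ list its constant values at cut $i$, with $\omega$ for the values that tend to infinity.

**The thread $Y$.** Let $w_n\in L$ have a position that dominates cut $j$ of $b_n$. We may assume that one thread $Y$ accepts all the $w_n$.

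For any fixed morphism, the words that have a factorisation with prescribed types form a regular language. We apply this on both sides of the dominating position and diagonalise over morphisms. This gives factorisations $w_n=u'_{n,1}\cdots u'_{n,m}$ in which cut $j$ is the dominating position, with the following property.

> **(†)** For every regular language and almost all $n$, the factors $u_{n,i}$ and $u'_{n,i}$ are both in it or both outside it.

In particular, $w_n$ follows the scheme and the paths $u'_{n,i}$ fill the components. The MSO-definable positions are at the same cuts in $w_n$ as in $b_n$. For each $N$ and almost all $n$ we have $\Psi(u_{n,i})\equiv\Psi(u'_{n,i})\pmod N$.

Along a subsequence, each value of $Y$ at a cut of $w_n$ is constant or tends to infinity. Define $x'_i$ from these values, as $x_i$ was defined for $X$.

**The set $\Theta$.** Put $\theta$ into $\Theta$ if, for every $B$ and almost all $n$, no counter of $\theta$ becomes negative in $b_n$ before it has reached $B$. Along a subsequence, every other thread $\theta$ has a bound $B_\theta$ for which this fails in all the $b_n$.

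**Conditions (W1) and (W2).** An open profile is determined by its first vector, so all the profiles are now defined. We must verify (R), (U) and (D).

We first observe that a counter which is finite in one of the profiles at cut $i-1$ has that value in $b_n$, or in $w_n$ in the case of $Y$. Moreover, for every $B$ and almost all $n$, it does not become negative in piece $i$ before reaching $B$ there.

- For $x$, $x'$ and the open profile of $Y$, this holds because the threads are nonnegative on the relevant pieces.
- For $\theta\in\Theta$, the counter has been rigid in all earlier pieces, so its earlier values are bounded. The definition of $\Theta$ then applies.
- For the open profile of $X$, the counter $c$ is rigid in $P_j,\dots,P_{i-1}$. If it became negative by the end of piece $i$, it would first do so at the end of a step. Then $\ell(c)<j$, contrary to the choice of $X$.

If the counter is rigid in $P_i$, it is bounded there and hence nonnegative. The path visits all vertices of $G_i$, so (R) follows.

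If the counter is not rigid in $P_i$, its spread tends to infinity. So for every $B$ and almost all $n$, it reaches $B$ in this piece without having been negative. For fixed $B$ and a fixed initial value this is a regular property of the factor. By (†) it holds along the single path $u_{n,i}$ for all these counters, from all the profiles at once.

Consider the VASS with graph $G_i$ that has one copy of a counter for each such requirement. It starts in $y_i$ with the given values, and accepts in $y_i$ with strictly larger values. The path $u_{n,i}$, extended back to $y_i$, satisfies the assumption of Theorem 2.1(3). An accepting run of this VASS is a cycle $\mu_i$ that satisfies (U) for all the profiles.

Condition (D) concerns only $x$ and $x'$. The same argument in the reversed graph gives $\nu_i$.

**Condition (W3).** For every thread, choose a counter $c$ with $\ell(c)\le j$, and let $i$ be the cut at which it first becomes negative. Then $c$ is rigid in $P_{j+1},\dots,P_i$. Its value at cut $i$ of $b_n$ is bounded, hence constant. So its value at cut $\min(i,j)$ is constant as well. Call this value *pinned*.

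Let $A$ be the set of tuples of flows through $P_1,\dots,P_j$ that have the pinned values and agree with the finite entries of $x$. Let $A'$ be the set of tuples that agree with the finite entries of $x'$. Both are cosets of subgroups of some $\mathbb Z^e$. They contain, respectively,
$$g_n=(\Psi(u_{n,i}))_{i\le j}\qquad\text{and}\qquad g'_n=(\Psi(u'_{n,i}))_{i\le j}.$$

Thus the coset $A-A'$ meets $N\mathbb Z^e$ for every $N$. Every subgroup $\Lambda$ of $\mathbb Z^e$ satisfies $\bigcap_N(\Lambda+N\mathbb Z^e)=\Lambda$, so $0\in A-A'$. Take $f\in A\cap A'$, and extend it by arbitrary flows on the remaining pieces. This gives (W3), and the part of (W5) that does not involve $r$.

**Conditions (W4), (W5) and (W6).** The cone $K$ is rational and polyhedral. So it is defined by finitely many inequalities $\lambda\ge0$, where each $\lambda$ has integer coefficients indexed by the edges of the graphs $G_R$ with $R\in\mathcal R$. We turn each such $\lambda$ into a safe meter.

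Let $W$ be the set of words satisfying two conditions.

1. The formulas from the first application of Claim 4.8 cut the word into the same single edges as $b_n$, and into paths of the same graphs $G_R$ with the same endpoints.
2. Each thread $\theta\notin\Theta$ has a counter that becomes negative before reaching $B_\theta$.

The language $W$ is regular. It contains all $b_n$, and therefore almost all $w_n$.

In a word of $W$, give a letter that lies in a region $R\in\mathcal R$ the coefficient in $\lambda$ of its edge in $G_R$. Give weight zero to all other letters, and to all letters of words outside $W$. This assignment is MSO-definable, so it is a meter $\gamma_\lambda$.

To see that $\gamma_\lambda$ is safe, let $w\in L\cap W$ and let $t$ be a position of $w$. Some thread accepts $w$, and by the second condition it is a thread $\theta\in\Theta$. Count the edges used before position $t$ in each $G_R$ with $R\in\mathcal R$. Removing a simple path from each of these counts leaves a tuple of nonnegative circulations. All partial sums of their effects on $\theta$ are at least $-C$, for a constant $C$ independent of $w$ and $t$.

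The tuples with this property form a polyhedron with recession cone $K_\theta$. Since $\lambda\ge0$ on $K_\theta$, the function $\lambda$ is bounded from below on this polyhedron. So $\gamma_\lambda$ is safe.

Hence $\gamma_\lambda\in\Gamma_n$ for almost all $n$. Domination at cut $j$ then gives
$$\lambda\big(\pi(g_n)-\pi(g'_n)\big)\ge0 .$$
By Dickson's lemma we may assume that these finitely many sequences of natural numbers are nondecreasing. Fix a large $n$ and a much larger $n'$, and put
$$r=g_{n'}-g_n,\qquad r'=g'_{n'}-g'_n .$$

These are tuples of circulations, and they are positive on the components because the components are filled. Values that are constant in $n$, including the pinned ones, are zero in the difference. Values that tend to infinity are positive in it. This gives (W4) and completes (W5).

Finally, $\lambda(\pi(r)-\pi(r'))\ge0$ for each defining inequality of $K$, which is (W6). We have constructed a witness. ∎

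## 5. Future research

**Complexity.** The algorithm consists of two unbounded searches, and we have no upper bound to set against Theorem 1.1. An Ackermannian bound on the size of a smallest witness would show that the problem is Ackermann-complete.

**Higher degrees of ambiguity.** We do not know whether one can compute the least $k$ such that a given boundedly-ambiguous VASS is equivalent to a $k$-ambiguous one. Theorem 1.3 decides whether this number is $1$. Larger values seem to require covering a union of cones by a prescribed number of convex sets.

**Determinisation.** It remains open whether one can decide that an unambiguous VASS is equivalent to a deterministic one. The corresponding meters depend only on prefixes. Our proof uses lookahead to restrict each meter to the regular language $W$, and this is no longer possible for such meters.
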